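\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Line Shape of the Fermi Edge Singularity in a 1D Electron Gas\\
with Backscattering and Arbitrary Repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absorption edge of a spinless Luttinger liquid is studied through the
whole crossover from weak to strong backscattering on the core hole. For any
interaction parameter $0<g<1$, the imaginary-time response is expressed
through the solution of one integral equation, up to a factor that lies
between $e^{-B}$ and $1$ at all times. We find $B\simeq(1-g)/12$ for weak
interaction and $B=(1-\ln2)/12<0.026$ at $g=1/2$. For weak interaction the
line shape, previously known with logarithmic accuracy, is obtained in closed
form with a relative error of order $1-g$ at all energies. The universal
amplitude of the threshold power law is then $1.750\exp[0.1066/(1-g)]$.
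\end{abstract}
\maketitle

An X-ray-absorption edge records how a Fermi sea adjusts to a suddenly
created scatterer \cite{Mahan}. In one dimension this adjustment depends on
energy, because repulsion between electrons turns any weak barrier into a
perfect mirror at low energies \cite{KF}. The edge is therefore described by
a universal crossover function rather than by a single exponent.

Let $A(\tau)=\int_0^\infty d\epsilon\,e^{-\epsilon\tau}I(\epsilon)$ be the
Laplace transform of the absorption intensity, with $\epsilon$ counted from
threshold. It factorizes as $A=\tau^{-\nu}Z(\tau)$. Forward scattering enters
only through $\nu=(1-n_0)^2/2g$, where $g$ is the Luttinger parameter and
$n_0$ is the charge attracted by the hole \cite{Ogawa}. For weak interaction,
$\gamma\equiv1-g\ll1$, Kane, Matveev and Glazman \cite{KMG} found the
backscattering factor
\begin{equation}
Z(\tau)\propto\exp\left[-\frac12\int^{\ln\tau}
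\Big(1-\frac{\delta(\ell)}{\pi}\Big)^2d\ell\right],
\qquad \tan\delta(\ell)\propto e^{\gamma\ell}.
\label{kmg}
\end{equation}
The crossover occupies a range $\ell\sim1/\gamma$. Corrections of order
$\gamma$ to the integrand thus change $Z$ by a factor of order one, however
weak the interaction is.

The limiting law $Z\propto\tau^{-1/8}$ is known to hold for all $g<1$
\cite{Prokofev,AL}, and was checked by refermionization at $g=1/2$
\cite{Furusaki}. The crossover admits a form-factor expansion \cite{LS},
whose first terms have been evaluated for the core-hole propagator at $g=1/2$
\cite{Vasseur}. Exact overlap amplitudes are known for the Kondo model
\cite{Lukyanov}. For the backscattering problem at general $g$ we know of no
line shape with a bounded error, and no value of the threshold amplitude.

In this paper we obtain both, to within a factor bounded uniformly in $\tau$.
Let $y(k)$ solve
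\begin{equation}
\ln y=\ln(x^2w)+K*L,\qquad L\equiv\ln(1+y),
\label{yy}
\end{equation}
where $*$ denotes convolution on the real line and
\begin{equation}
w(k)=\frac{e^{2\pi k}}{4\pi^2}
\left|\Gamma\big(\tfrac g2+ga+ik\big)\Gamma\big(\tfrac g2-ga+ik\big)\right|^2,
\quad
K(k)=\frac1\pi{\rm Re}\,[\psi(1+ik)-\psi(g+ik)].
\label{wK}
\end{equation}
Here $\psi$ is the digamma function, and $a=1/2$ for absorption. Each
iteration of Eq.~(\ref{yy}) multiplies the error by at most $\gamma$
\cite{noteK}. Define
\begin{equation}
{\cal E}(x)=ga^2-\int\frac{dk}{2\pi}\,(L-L_0),
\label{E}
\end{equation}
where $L_0=\theta(k)\ln(1+y_0)$ and $y_0=x^2k^{-2\gamma}(1+y_0)^\gamma$.
Our main result is
\begin{equation}
Z(\tau)=\tau^{-2ga^2}\exp\left\{\int_{-\infty}^\infty ds
\left[ga^2-{\cal E}\left(\Big[\frac{\epsilon^*\tau}{4\cosh^2(s/2)}\Big]^\gamma
\right)\right]-R(\tau)\right\},\qquad 0\le R(\tau)\le B,
\label{main}
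\end{equation}
where $\epsilon^*$ is the crossover energy defined below. The constant $B$ is
finite for every $g$, and for absorption
\begin{equation}
B\simeq\frac{\gamma}{12}\quad(\gamma\ll1),\qquad
B=\frac{1-\ln2}{12}\quad(g=1/2).
\label{Bval}
\end{equation}
Even at $g=1/2$, omitting $R$ thus changes $Z$ by less than $2.6\%$.

For weak interaction Eq.~(\ref{main}) can be evaluated. With
$\tan\delta=(\epsilon^*\tau)^\gamma$,
\begin{equation}
Z=\tau^{-g/2}\left[\frac{\pi\,G(\delta/\pi)\,G(2-\delta/\pi)}{\tan\delta}
\right]^{1/2}
\exp\int_0^\delta\frac{du}{\pi^2}\left[\frac{u(2\pi-u)}{\gamma\sin2u}
-(\pi-u)\ln\cos u\right],
\label{weak}
\end{equation}
where $G$ is the Barnes function. The relative error is $O(\gamma)$ uniformly
in $\tau$. The term in $1/\gamma$ reproduces Eq.~(\ref{kmg}), and the others
supply the factor that it leaves open.

The derivation has two parts. Exact inequalities first relate $Z$ to the
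ground-state energy of a finite wire. That energy is then found by the
thermodynamic Bethe ansatz, at the usual level of rigor of this method.

We work at energies far below the bandwidth, where bosonization gives
\cite{AL}
\begin{equation}
Z(\tau)=\Big\langle O(\tau)\exp\Big[2\lambda\int_0^\tau\cos\phi(t)\,dt\Big]
O(0)\Big\rangle,\qquad
\langle e^{i\phi(t)}e^{-i\phi(0)}\rangle=|t|^{-2g}.
\label{model}
\end{equation}
For absorption $O=\sqrt2\cos(\phi/2)$. The choice $O=1$ gives the core-hole
propagator and corresponds to $a=0$. The backscattering amplitude is taken to
be $\lambda>0$, which is the case $\delta>0$ of Ref.~\cite{KMG}, and
\begin{equation}
\epsilon^*=[2\pi\lambda/\Gamma(g)]^{1/\gamma}.
\end{equation}
Terms of $\ln Z$ linear in $\tau$ only shift the threshold and are dropped.
For $g\ge1/2$ the short-distance divergences of $\ln Z$ and of energies are
additive $c$-numbers. Removing them amounts to analytic continuation in $g$,
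with the isolated values $g=1-1/2n$ reached by continuity.

Expand Eq.~(\ref{model}) in $\lambda$ and substitute $s=\ln[t/(\tau-t)]$.
Affleck and Ludwig \cite{AL} used a map to a strip at the fixed points; we
apply it to the whole crossover. One has $\dot t=\tau/4\cosh^2(s/2)$ and
$t-t'=2(\dot t\,\dot t')^{1/2}\sinh[(s-s')/2]$. Each vertex therefore acquires
a factor $\dot t^{\,1-g}$, and the series becomes that of
\begin{gather}
Z=\tau^{-2ga^2}\langle\chi|\,{\cal T}\exp\Big\{-\int ds\,
\big[H(\mu(s))-ga^2\big]\Big\}|\chi\rangle,\qquad
\mu(s)=\lambda\dot t^{\,\gamma},
\label{strip}\\
H(\mu)=gp^2+\sum_{n\ge1}nb_n^\dagger b_n-\mu W,\qquad
W=2:\!\cos\Big[\phi_0+\sum_{n\ge1}\sqrt{2g/n}\,(b_n+b_n^\dagger)\Big]\!:.
\end{gather}
Here $p=-i\partial/\partial\phi_0\in\mathbb Z+a$, and $|\chi\rangle$ is the
normalized even combination of the oscillator vacua $|p=\pm a\rangle$. The
sudden perturbation has become a smooth one in a finite wire, with
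$|\dot\mu/\mu|\le\gamma$. We set $x=2\pi\mu/\Gamma(g)$, so that $x(s)$ is the
argument of $\cal E$ in Eq.~(\ref{main}).

To prove the inequalities, keep finitely many oscillators and count energies
from $ga^2$. The subtractions needed in the continuum limit are the same on
both sides and do not affect the result. Let $E$ and $\Phi$ be the
instantaneous ground-state energy and wave function, and let $\dot X=-HX$ with
$X(-\infty)=\chi$. Since $\|e^{-Hds}\|=e^{-Eds}$, we have
$\langle\chi|X(\infty)\rangle\le\exp(-\int E\,ds)$. Calling the ratio of the
two sides $e^{-R}$, this says $R\ge0$.

For the opposite bound, use the basis in which $p$ and the oscillator momenta
are diagonal. There $W$ is a sum of translations and the squared oscillator
coordinates are negative Laplacians, so $H_{ij}\le0$ for $i\ne j$. Hence
$\Phi_i$ and $X_i$ are positive, $\Phi$ is even under $\phi\to-\phi$, and
$\Phi\to\chi$ as $\mu\to0$. In the spirit of the Donsker--Varadhan principle
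\cite{DV}, put $h_i=\ln(X_i/\Phi_i)$ and $S=\sum_i\Phi_i^2h_i$. Then
\begin{align}
\dot S&=-E+2\langle\dot\Phi|h\Phi\rangle
-\sum_{ij}\Phi_iH_{ij}\Phi_j\,[\cosh(h_i-h_j)-1]\nonumber\\
&\ge-E+2\langle\dot\Phi|h\Phi\rangle+\langle h\Phi|H-E|h\Phi\rangle
\;\ge\;-E-\langle\dot\Phi|(H-E)^{-1}|\dot\Phi\rangle .
\end{align}
The first inequality uses $\cosh z-1\ge z^2/2$, and the second completes the
square. Now $S(-\infty)=0$, while
$\langle\Phi|X\rangle=\sum_i\Phi_i^2e^{h_i}\ge e^S$ by convexity. Taking
$\dot\Phi$ from first-order perturbation theory, we obtain
\begin{equation}
R\le\int ds\,\dot\mu^2M\le2\gamma\int_0^\infty\mu M\,d\mu\equiv B,\qquad
M(\mu)=\sum_{m\ne0}\frac{|W_{m0}|^2}{(E_m-E)^3}.
\label{B}
\end{equation}

Only even states enter $M$, so it stays finite as $\mu\to0$. At large $\mu$
the wire is cut, and the leading perturbations have dimensions $1/g$
(tunneling) and $2$ \cite{KF}. Their couplings scale as $x^{-1/g}$ and
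$x^{-1/\gamma}$, and an operator of dimension $d$ has weight $n^{2d-1}$ at
excitation energy $n$. Summing these terms for $n<x^{1/\gamma}$, and the
weak-coupling terms above that energy, gives
$\mu^2M=O(x^{-2/g}+x^{-1/\gamma})$ up to a logarithm. Thus $B$ is finite.

We now find $E$, taking $0\le a<1/2$ and reaching $a=1/2$ by continuity. For
constant $\mu$,
\begin{equation}
\langle a|e^{-\Theta(H-ga^2)}|a\rangle=\sum_n\frac{\mu^{2n}}{(n!)^2}
\int_0^\Theta d^nu\,d^nv\,
\frac{\Delta(u)^2\Delta(v)^2\,e^{2ga\sum_j(u_j-v_j)}}
{\prod_{i,j}|2\sinh[(u_i-v_j)/2]|^{2g}},
\label{gas}
\end{equation}
where $\Delta(u)=\prod_{i<j}|2\sinh[(u_i-u_j)/2]|^g$. Fendley, Lesage and
Saleur \cite{FLS} solved the analogous gas on a circle by splitting the
denominator into two factors that are diagonal in Jack polynomials. We use a
hyperbolic version of their idea. (Other Bethe-ansatz treatments of the strip
are given in Ref.~\cite{strip}.)

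Consider the Calogero--Sutherland Hamiltonian
$-\sum_j\partial_j^2+\sum_{i<j}g(g-1)/2\sinh^2[(u_i-u_j)/2]$. Its scattering
states, with momenta $k_j$, diagonalize the operator on $v_1<\dots<v_n$ whose
kernel and eigenvalues are \cite{Hallnas}
\begin{equation}
Q_z(u,v)=\frac{\Delta(u)\Delta(v)\,e^{iz\sum_j(u_j-v_j)}}
{\prod_{i,j}\{2\cosh[(u_i-v_j)/2]\}^{g}},\qquad
\prod_j\frac{\Gamma(\frac g2+ik_j-iz)\Gamma(\frac g2-ik_j+iz)}{\Gamma(g)}.
\end{equation}
Shifting every $u_j$ by $-i(\pi-0)$ multiplies the eigenvalue by
$e^{\pi\sum k_j}$ and turns each $\cosh$ into $-i\sinh$. The integrand of
Eq.~(\ref{gas}) is exactly the product of the shifted kernels
$Q_{-iga}(u,v)$ and $Q_{iga}(v,u)$. The $n$th term is therefore the trace, in
a box, of an operator with eigenvalues $\prod_jx^2w(k_j)$.

The integrand factorizes exponentially fast over separated clusters, so the
extensive part of the logarithm of Eq.~(\ref{gas}) does not depend on the
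walls of the box. States may then be counted with the asymptotic Bethe
equations \cite{YY}. There are no bound states, and the two-body amplitude is
$\Gamma(1+ik)\Gamma(g-ik)/\Gamma(1-ik)\Gamma(g+ik)$, whose phase has
derivative $2\pi K(k)$. The densities of particles and holes obey
$\rho_p+\rho_h=1/2\pi+K*\rho_p$. Maximizing $\int\rho_p\ln(x^2w)\,dk$ plus the
Yang--Yang entropy gives Eq.~(\ref{yy}) for $y=\rho_p/\rho_h$, together with
$E=-\int L\,dk/2\pi$.

By scaling, $\int L_0\,dk\propto x^{1/\gamma}=\epsilon^*\dot t$. This term
integrates over $s$ to a multiple of $\tau$, and is the threshold shift. What
remains is Eq.~(\ref{E}), which converges for all $g<1$. This establishes
Eq.~(\ref{main}).

To use the result we need the solution at $k\gg1$. There
$w=k^{-2\gamma}[1+O(k^{-2})]$, and $K$ acts as $\gamma$ times a delta function
plus a tail $\gamma g/2\pi k^2$. The finite-part integral
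$\int_0^\infty dq\,q^z/(k-q)^2=-\pi z\cot(\pi z)\,k^{z-1}$ gives
\begin{equation}
K*L_0\simeq\gamma L_0-\frac{\gamma g}{2\pi k}\,\Omega L_0,\qquad
\Omega=\pi D\cot\pi D,\qquad D=\frac{d}{d\ln k}.
\end{equation}
Put $n=y/(1+y)$ and $\bar L=\ln(1+1/y)$. Linearizing Eq.~(\ref{yy}) about
$y_0$, where $DL_0=-2\gamma n/(1-\gamma n)$, we find
\begin{equation}
L-L_0\simeq\frac{g}{4\pi k}(DL_0)\,\Omega L_0,\qquad
\bar L-\bar L_0\simeq\frac{\gamma g}{2\pi k}P\,\Omega L_0,\qquad
P=1+\frac{g}{2\gamma}DL_0 .
\label{tail}
\end{equation}
We also need the function $f_a(k)=\ln(2\cosh2\pi k+2\cos2\pi a)$ and the
Fourier transforms $\int dk\,e^{ikt}(\cdots)$, at $t\ne0$,
\begin{equation}
K\to\frac{e^{\gamma|t|}-1}{e^{|t|}-1},\qquad
f_a\to-\frac{2\pi\cosh at}{t\sinh(t/2)},\qquad
\ln w\to\frac{2\pi e^{\gamma|t|/2}\cosh gat}{t\sinh(t/2)}.
\label{FT}
\end{equation}

As a test of Eq.~(\ref{yy}) at arbitrary $g$, we first recover the known
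threshold exponent. Differentiate Eq.~(\ref{yy}), multiply by $L$ and
integrate. Since $K$ is even, $\int L\,(\ln w)'dk=0$. By Eq.~(\ref{FT}) and the
limits at $k\to\pm\infty$,
\begin{equation}
(\ln w)'=(1-K*)\Big[\frac{4\pi}{g}\theta(-k)+\sigma\Big],\qquad
\sigma(k)=-\partial_k\ln\big|1+e^{2\pi ia-2\pi|k|/g}\big|^2 .
\end{equation}
Move $1-K*$ onto $L$ and use $L-K*L=\ln(x^2w)+\bar L$. The integral of
$L-K*L$ over $k<0$ is $g\int L\,dk$ minus its integral over $k>0$. Since
$\sigma$ is odd, we get (for $g<1/2$, and then by continuation)
\begin{equation}
2\pi g\,(ga^2-{\cal E})=\int_0^\infty dk\,[\ln(k^{2\gamma}w)+\bar L-\bar L_0]
-\frac{g}{4\pi}\int dk\,\sigma\,(2\pi k+\bar L).
\label{id}
\end{equation}
The terms independent of $x$ are
$\int_0^\infty\ln(k^{2\gamma}w)\,dk=\pi(g^2a^2+g^2/4-g/2+1/6)$ and
$\int k\sigma\,dk=2\pi g(1/12-a^2)$.

As $x\to\infty$, $\bar L$ vanishes at fixed $k$, and the remaining integral
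comes from $k\sim x^{1/\gamma}$, where Eq.~(\ref{tail}) applies. Write
$\Omega=1+\Xi(D)D^2$, with $\Xi$ even and $\Xi(0)=-\pi^2/3$. Because $P$ rises
from 0 to 1,
\begin{equation}
\int P\,\Omega L_0\,d\ln k=\frac1{2\gamma}\int_0^\infty
\frac{\ln(1+y)}{y(1+y)}dy+\frac{2\gamma}{g}\int P\,\Xi\,DP\,d\ln k
=\frac{\pi^2}{12\gamma}-\frac{\pi^2\gamma}{3g}.
\end{equation}
The right side of Eq.~(\ref{id}) then adds up to $2\pi g^2a^2-\pi g/8$. Hence
${\cal E}(\infty)=1/16$ for every $g$ and $a$, in agreement with
Refs.~\cite{Prokofev,AL}. Near the absorption threshold
\begin{equation}
Z\simeq C\,(\epsilon^*)^{g/2}(\epsilon^*\tau)^{-1/8},\qquad
I(\epsilon)\simeq\frac{C\,(\epsilon^*)^{g/2-1/8}}{\Gamma(\nu+1/8)}\,
\epsilon^{\nu-7/8},
\end{equation}
and Eq.~(\ref{main}) confines the amplitude to $e^{-B}C_0\le C\le C_0$, where
\begin{equation}
\ln C_0=\frac2\gamma\int_0^\infty\frac{dx}{x}
\Big[\frac g4\theta(1-x)+\frac1{16}\theta(x-1)-{\cal E}(x)\Big].
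\end{equation}

We turn to weak interaction and expand in $\gamma$ at fixed $x=\tan\delta$. At
$\gamma=0$ we have $K=0$ and $w=e^{2\pi k-f_a}$, so that
\begin{equation}
L=f_\eta(k+b)-f_a(k)+2\pi b,\qquad n=n_\infty e^{2\pi(k+b)-f_\eta(k+b)}.
\end{equation}
Here $e^{-2\pi b}=\cos\delta$, $n_\infty=\sin^2\delta$, and
$\xi\equiv2\pi\eta\in[0,\pi]$ is fixed by $\cos\xi=\cos2\pi a\,\cos\delta$.
Split the integral in Eq.~(\ref{E}) at $k=\Lambda$, with
$1\ll\Lambda\ll e^{1/\gamma}$. By Eq.~(\ref{tail}) the outer integrand is a
total derivative, and contributes $-gL_0(\Lambda)^2/16\pi^2+O(\gamma^2)$. At
zeroth order the inner part is $a^2-\eta^2+b^2$ and the outer part is $-b^2$,
which gives ${\cal E}=\eta^2$.

At first order $L_0$ changes by $\gamma n_\infty(4\pi b-2\ln k)$, and $L$
changes by $\gamma nF$ with $F=\partial_\gamma\ln w+\partial_\gamma K*L$.
Equation (\ref{FT}) gives
\begin{equation}
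F=(k\partial_k+b\partial_b+\eta\partial_\eta)L-U(k+b),\qquad
U(k)={\rm Re}\,[\psi(\tfrac12+\eta+ik)+\psi(\tfrac12-\eta+ik)].
\end{equation}
We used $U\to-\pi\cosh\eta t/\sinh(|t|/2)$, and fixed the additive constant at
$k\to\infty$. The first term of $nF$ is integrated by parts, with
$n\partial_kL=\partial_k(L-n)$ and $n=\partial L/\partial\ln x^2$. In the
others only the part even in $k+b$ contributes. They reduce to Stirling's
formula and the integrals
\begin{equation}
\int e^{-f_\eta}dk=\frac{\eta}{\sin\xi},\qquad
\int Ue^{-f_\eta}dk=\frac{\eta\,(\Psi-2)}{\sin\xi},\qquad
\Psi=\psi(1+2\eta)+\psi(1-2\eta),
\end{equation}
along with the $\eta$ derivative of the first one. With
$c=\xi\cot\xi/4\pi^2$, the coefficient of $\gamma$ in
$\int(L-L_0)\,dk/2\pi$ consists of
\begin{equation}
\begin{array}{ll}
k\partial_k\ \text{term:}&\quad\eta^2-a^2-b^2+n_\infty(b/2\pi-c),\\
b\partial_b\ \text{term:}&\quad n_\infty(2b^2-b/2\pi-4\pi bc),\\
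\eta\partial_\eta\ \text{term:}&\quad n_\infty(c-\eta^2/\sin^2\xi),\\
U\ \text{term:}&\quad n_\infty[c(\Psi-2)-(b/\pi)\ln\Lambda],\\
k>\Lambda\text{:}&\quad b^2+n_\infty[(b/\pi)\ln\Lambda-2b^2].
\end{array}
\end{equation}
The cutoff cancels in the sum. For $a=1/2$ we have $\xi=\pi-\delta$, and for
$a=0$ we have $\xi=\delta$. In both cases $\sin^2\xi=n_\infty$, and
\begin{equation}
{\cal E}=\frac{\xi^2}{4\pi^2}-\gamma\,\frac{\xi\sin2\xi}{8\pi^2}
\,[\Psi-2+2\ln\cos\delta]+O(\gamma^2).
\label{E1}
\end{equation}

This can be checked at both ends. Perturbation theory in $\mu$ gives
$g/4-\mu$ for $a=1/2$, and $-2\mu^2\Gamma(g)\Gamma(1-2g)/\Gamma(1-g)$ for
$a=0$. Both agree with Eq.~(\ref{E1}) at small $x$ through order $\gamma$. At
large $x$ the logarithm converts $1/x$ into the tunneling law $x^{-1/g}$ of
Ref.~\cite{KF}.

Replacing $4\cosh^2(s/2)$ by $e^{|s|}$ in Eq.~(\ref{main}) changes the exponent
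by $O(\gamma)$, and turns the integral into
$(2/\gamma)\int_0^{\tan\delta}(ga^2-{\cal E})\,dx/x$. The remainder in
Eq.~(\ref{E1}) decays as a power of $x$ at both ends, since the limits $ga^2$
and $1/16$ are already exact. It too contributes $O(\gamma)$, uniformly in
$\tau$. The relations $dx/x=2d\xi/\sin2\xi$ and
\begin{equation}
\frac{d}{dz}\ln[G(1+z)G(1-z)]=z\,[\psi(1+z)+\psi(1-z)-2]
\end{equation}
then yield Eq.~(\ref{weak}), provided that $R=O(\gamma)$.

To evaluate $B$ in this limit, note that the low-lying states become those of
free electrons with phase shift $\delta$. In the even--odd bosonization of
Ref.~\cite{KMG}, the barrier displaces the $n$th oscillator by
$\delta/\pi\sqrt{2n}$. Therefore
$\dot\mu^2M=\dot\delta^2\sum_n1/2\pi^2n^2=\dot\delta^2/12$, that is,
$\mu^2M=\sin^2\delta\cos^2\delta/12$. Equation (\ref{B}) gives
$B\simeq\gamma/12$.

Because $\delta$ varies slowly,
$A(z/\epsilon)=A(1/\epsilon)z^{-\beta}[1+O(\gamma)]$ at fixed complex $z$.
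Hankel's integral then inverts the Laplace transform:
\begin{equation}
I(\epsilon)=\frac{\epsilon^{\nu-1}Z(1/\epsilon)}{\Gamma(\beta)}\,[1+O(\gamma)],
\qquad\beta=\nu+\frac12\Big(1-\frac\delta\pi\Big)^2,\qquad
\tan\delta=\Big(\frac{\epsilon^*}{\epsilon}\Big)^\gamma .
\label{I}
\end{equation}
The threshold amplitude follows from Eq.~(\ref{weak}) as $\delta\to\pi/2$.
Using $\int_0^{\pi/2}u\ln\tan u\,du=7\zeta(3)/8$ and
$\int_0^{\pi/2}(\pi-u)\ln\cos u\,du=7\zeta(3)/16-(3\pi^2/8)\ln2$, we find, up
to a factor $1+O(\gamma)$,
\begin{equation}
C=2^{3/8}\big[\pi G(\tfrac12)G(\tfrac32)\big]^{1/2}
\exp\Big[\frac{7\zeta(3)}{8\pi^2}\Big(\frac1\gamma-\frac12\Big)\Big]
\approx1.750\,e^{0.1066/\gamma}.
\label{C}
\end{equation}

It remains to compute $B$ at $g=a=1/2$. There $W$ is bilinear in Majorana
fermions \cite{Furusaki}, with propagators ${\rm sgn}\,s$ and $\coth(s/2)$. The
logarithm of the amplitude for a variable coupling is
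$\frac12{\rm Tr}\ln(1+\mu S_1\mu S_2)$, where $S_1=1/\omega$ and
$S_2=4\pi\coth\pi\omega$. Its second variation at frequency $q$ is the response
function $\Pi(q)=\Pi(0)-2Mq^2+\dots$ of $W$:
\begin{equation}
\mu^2\Pi(q)=\int\frac{d\omega}{4\pi}\,
\frac{\cosh\frac12(r_+-r_-)-e^{(\rho_++\rho_-)/2}}
{\cosh\frac12(\rho_++\rho_-)+\cosh\frac12(\rho_+-\rho_-)}.
\end{equation}
Here $\rho=\ln(\mu^2S_1S_2)$ and $r=\ln(S_1/S_2)$, taken at $\omega\pm q/2$.
The coefficient of $q^2$ in the integrand, integrated over $\ln\mu^2$ at fixed
$\omega$, is $\frac18(2r'^2+\frac23\rho'^2-2\rho'')$.

Before exchanging the two integrations we subtract the same expression with
$S_2\to4/\omega$. It describes the zero modes alone, for which $H\propto\mu$
and $\Pi=0$. The difference converges absolutely and its $\rho''$ term
integrates to zero, leaving
\begin{equation}
B=\frac12\int\mu^2M\,d\ln\mu^2
=\frac1{48\pi}\int d\omega\,\frac{2\pi}{\sinh2\pi\omega}
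\Big(\frac1\omega-\frac{2\pi}{\sinh2\pi\omega}\Big)=\frac{1-\ln2}{12}.
\end{equation}
This completes the derivation of Eq.~(\ref{Bval}).

The method also applies at a finite temperature $T$. The substitution
$e^s=\sin\pi Tt/\sin\pi T(\tau-t)$ leads again to Eq.~(\ref{strip}), with
$\tau$ in the prefactor replaced by $\sin(\pi T\tau)/\pi T$ and
$\dot t=\sin(\pi T\tau)/[2\pi T(\cosh s+\cos\pi T\tau)]$. For $\tau\le1/2T$ one
still has $|\dot\mu/\mu|\le\gamma$. Equation (\ref{main}) then holds with
$x=(\epsilon^*\dot t)^\gamma$, the same function $\cal E$, and the same $B$.

In conclusion, one integral equation determines the edge response of a
spinless Luttinger liquid for any repulsion and at all imaginary times, to
within a constant factor. At intermediate $g$ this is a two-sided bound rather
than an exact solution, and we have evaluated its width only at $g=1/2$ and for
$g\to1$. For weak interaction the bound closes. Equations (\ref{weak}),
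(\ref{I}) and (\ref{C}) then give the asymptotically exact absorption spectrum
and its threshold amplitude.

\begin{thebibliography}{99}
\bibitem{noteK} One has $\int K\,dk=\gamma$, $0<dL/d\ln y<1$ and $K>0$, so the
iteration is a contraction for $\ln y$ in the supremum norm. For $g\ge1/2$,
$K>0$ follows from ${\rm Re}\,\psi'(z)>0$ at ${\rm Re}\,z\ge1/2$. For $g<1/2$
the reflection formula gives
$K_g=K_{1-g}+\sin2\pi g/(\cosh2\pi k-\cos2\pi g)$.
\end{thebibliography}

\end{document}
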